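\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\Ac{{\mathcal A}}
\def\Fc{{\mathcal F}}
\def\Kc{{\mathcal K}}
\def\Lc{{\mathcal L}}
\def\Uc{{\mathcal U}}
\def\Zc{{\mathcal Z}}
\def\ag{\mathfrak a}
\def\pp{\mathfrak p}
\def\db{\bar\partial}
\def\dist{\mathrm{dist}}
\def\adj{\mathrm{adj}\,}

\title{On the distance to the closed image of a rational map\\
and the implicitization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix representation of a complex projective variety $S$ is a matrix of
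linear forms whose rank drops exactly on $S$. We compare its smallest singular
value $\sigma$ at a point with the distance $\delta$ from this point to $S$.
First let $S$ be the closed image, of dimension $m$, of a generically finite
rational map with arbitrary base locus. We show that the matrix of moving
hyperplanes with square integrable coefficients, written in orthonormal bases,
satisfies $\delta^{m+1}\le\sigma\le\delta$. We then prove that every projective
algebraic set, whatever its dimension, degree and singularities, has a matrix
representation with $\delta^2/2\le\sigma\le\delta$. The exponent $m+1$ is
optimal for moving hyperplanes, and the exponent $2$ is optimal among all
matrix representations.
\end{abstract}

\section{Introduction}

Consider forms $f_0,\ldots,f_n$ of degree $d$ in $\CC[X_0,\ldots,X_m]$ such that
\[
\lambda=(f_0:\cdots:f_n):\PP^m\dashrightarrow\PP^n
\]
is generically finite onto its closed image $S$. To implicitize $\lambda$ is to
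produce a test for membership in $S$. When the points to be tested are known
only approximately, the test should also tell whether a point is \emph{close}
to $S$. The implicit equation $H$ of a hypersurface does this badly: we will
meet an example where $|H|$ is as small as the distance raised to the power
$d^m-d^{m-1}$. We prove here that suitable matrices of linear forms do it with
exponents and constants which do not depend on the degree at all.

\subsection{Overview on matrix representations}

A moving hyperplane of degree $\nu$ following $\lambda$ is an expression
$\sum a_iT_i$, where the $a_i$ are forms of degree $\nu$ with $\sum a_if_i=0$.
A basis of these expressions gives a matrix of linear forms in
$T_0,\ldots,T_n$. Such matrices were introduced by Sederberg and Chen
\cite{SC}. Bus\'e and Jouanolou \cite{BJ} proved that if $n=m+1$, if the base
points are isolated local complete intersections, and if $\nu\ge m(d-1)$, then
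the gcd of the maximal minors is $H^{\deg\lambda}$. Almost complete
intersection base points were treated in \cite{BC,BCJ}, at the price of an
extraneous factor. These results are algebraic, and give no information on the
size of the matrix at points near $S$.

\subsection{Overview on their numerical behaviour}

In applications the minors are not expanded. The matrix is evaluated at a
point and its rank is read from its singular values. This approach is
developed by Bus\'e in \cite{Bus}, where the singular values serve as a
substitute for the distance. For a fixed matrix, the \L{}ojasiewicz inequality
gives $\sigma\ge c\,\delta^a$, where $\sigma$ is the smallest singular value
and $\delta$ is the distance to $S$, but it controls neither $a$ nor $c$. Its
effective versions, such as \cite{JKS}, have exponents which grow with the
degree. Moreover Noferini and Townsend \cite{NT}, and Graf and Townsend
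\cite{GT}, have shown that the usual elimination matrices can be far worse
conditioned than the polynomial systems they are meant to solve. We know of no
earlier lower bound for $\sigma$ which is uniform in $S$.

\subsection{Contents of the paper}

In section \ref{sec2} we restrict the coefficients of the moving hyperplanes
to the forms $a$ for which
\begin{equation}\label{gauss}
\|a\|^2=\int_{\CC^{m+1}}|a|^2\,e^{-|f_0|^2-\cdots-|f_n|^2}
\end{equation}
is finite, and we use orthonormal bases for this norm. Without base points this
is the matrix of \cite{BJ}, in particular bases. Standard vanishing theorems
show that it represents $S$ for any base locus and in any codimension.

Section \ref{sec3} contains our first main result, theorem \ref{main1}. For
$\nu\ge(m+1)(d-1)$ this matrix satisfies
\[
\delta^{m+1}\ \le\ \sigma\ \le\ \delta\qquad\text{at every point of }\PP^n .
\]
The lower bound persists down to the degree $m(d-1)$ of \cite{BJ} after
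division by $\sqrt{md}$. As $\nu$ grows, $\sigma$ tends to $\delta$ at an
explicit rate. Where $S$ is a union of smooth sheets, $\sigma$ is comparable
to $\delta$ regardless of the number of sheets (theorem \ref{regular}). The
tool is Skoda's division method \cite{Sk72,Sk78}.

Section \ref{sec4} contains the second main result, theorem \ref{main2}, in
which the dimension disappears as well. Every algebraic subset of $\PP^n$ has
a matrix representation such that
\[
\tfrac12\,\delta^{2}\ \le\ \sigma\ \le\ \delta\qquad\text{at every point of }\PP^n .
\]
We construct one matrix for each real valuation, extract finitely many of
them by compactness, and combine these with the matrix of section \ref{sec3}.

In section \ref{sec5} we show that both exponents are optimal.

Three limits of these results should be stated. The distance is the distance
to the complex variety. We do not study the cost of computing the integrals
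\eqref{gauss}. Finally, the first matrix has at most $\binom{\nu+m}{m}$ rows,
but our proof gives no bound on the size of the second.

\medskip
\noindent\textbf{Notation:} Points of $\PP^n$ are represented by unit vectors
of $\CC^{n+1}$. We set $\dist(p,q)=(1-|\langle p,q\rangle|^2)^{1/2}$ and
$\delta(p)=\dist(p,S)$. For a linear map $N$ between finite-dimensional
Hermitian spaces, $\sigma(N)=\min_{|\xi|=1}|N^*\xi|$. Thus $\sigma(N)>0$ if and
only if $N$ is surjective, and then $1/\sigma(N)$ is the least $C$ such that
every $y$ has a preimage of norm at most $C|y|$. A \emph{matrix representation}
of $S$ is a matrix $N$ of linear forms such that $N(p)$ fails to be surjective
exactly for $p\in S$. A matrix of linear forms is \emph{normalized} if the
operator norm of $N(p)$ is at most $|p|$ for all $p\in\CC^{n+1}$. A dot denotes
the bilinear product $g\cdot u=\sum g_iu_i$.

\section{Moving hyperplanes with square integrable coefficients}\label{sec2}

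The upper bounds announced above are elementary.

\begin{lemma}\label{upper}
A normalized matrix representation $N$ of $S$ satisfies
$\sigma(N(p))\le\delta(p)$.
\end{lemma}
\begin{proof}
Write $p=\alpha q+q'$ with $q\in S$ and $|q'|=\delta(p)$. Choose a unit vector
$\xi$ with $N(q)^*\xi=0$. Then $|N(p)^*\xi|=|N(q')^*\xi|\le\delta(p)$.
\end{proof}

We will need sources other than $\PP^m$. Let $X$ be a smooth irreducible
projective variety of dimension $m\ge1$, let $\Lc$ be a line bundle on $X$, and
let $f_0,\ldots,f_n\in H^0(X,\Lc^d)$ define a rational map $\lambda$ which is
generically finite onto its closed image $S$. Fix an integer $e>md$ and put
\[
k=e/d>m,\qquad |f|^2=|f_0|^2+\cdots+|f_n|^2 .
\]
For $a\in H^0(X,K_X\otimes\Lc^e)$ the expression
$i^{m^2}a\wedge\bar a/|f|^{2k}$ is a positive measure on $X$. Let $\|a\|^2$ be
its total mass. We define Hermitian spaces
\[
\Ac_e=\{a:\|a\|<\infty\},\qquad
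\Zc_e=\Big\{(a_0,\ldots,a_n)\in\Ac_e^{\,n+1}:\ \sum a_if_i=0\Big\},
\]
the second with the norm $(\sum\|a_i\|^2)^{1/2}$, and linear maps
\[
M_e(p):\Zc_e\longrightarrow\Ac_e,\qquad (a_0,\ldots,a_n)\mapsto\sum p_ia_i .
\]
In orthonormal bases $M_e$ is a matrix of linear forms. It is normalized, by
the Cauchy--Schwarz inequality.

For $X=\PP^m$ and $\Lc=\OO(1)$, the sections $a$ are the forms of degree
$\nu=e-m-1$. Integration along the lines through the origin shows that the norm
is proportional to \eqref{gauss}. The conditions $k>m$ and $k\ge m+1$ read
$\nu\ge m(d-1)$ and $\nu\ge(m+1)(d-1)$.

The next statement is a standard application of multiplier ideal techniques,
for which we refer to \cite[chapter 9]{Laz}.

\begin{proposition}\label{rep}
The matrix $M_e$ is a matrix representation of $S$. If $S$ is a hypersurface
with equation $H$, the gcd of the maximal minors of $M_e$ is $H^{\deg\lambda}$.
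\end{proposition}
\begin{proof}
Blowing up $X$ changes neither $\Ac_e$ nor $\Zc_e$. We may thus assume that
the base scheme is a divisor $E$ with simple normal crossing support. Then
$\lambda$ extends to a morphism, and $D=d\Lc-E=\lambda^*\OO(1)$ is nef and big.
A local computation gives $\Ac_e=H^0(X,G)$, where
$G=K_X+e\Lc-\lfloor kE\rfloor$. Numerically,
\[
G+jD-K_X\equiv(k+j)D+(kE-\lfloor kE\rfloor).
\]
By the Kawamata--Viehweg theorem, $H^i(X,G+jD)=0$ for $i>0$ and $j\ge-m$.
Taking $j$ large we get $R^i\lambda_*\OO(G)=0$ for $i>0$. Hence
$\Fc=\lambda_*\OO(G)$ is $0$-regular. It follows that $\Ac_e\otimes\OO\to\Fc$
is surjective and that its kernel is $1$-regular, hence generated by the space
$\Zc_e$ of linear relations. So $M_e$ presents $\Fc$. Both assertions follow,
because $\Fc$ is an $\OO_S$-module of rank $\deg\lambda$.
\end{proof}

\section{The smallest singular value of the moving hyperplane matrix}\label{sec3}

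A unitary change of coordinates in $\PP^n$ preserves the whole construction.
To bound $\sigma(M_e(p))$ from below we may therefore assume that
$p=(1:0:\cdots:0)$ and that $\delta=\delta(p)>0$. We must complete a given
$a_0\in\Ac_e$ to a syzygy of small norm. If $f_0=0$ then $(a_0,0,\ldots,0)$ is
a syzygy and $\sigma=\delta=1$, so we assume $f_0\ne0$.

Let $Y\subset X$ be a non-empty affine open set on which $f_0$ has no zero. On
$Y$ we put
\[
g=(f_1,\ldots,f_n)/f_0,\qquad s=\log|g|^2,\qquad
\rho=\frac{e^s}{1+e^s},\qquad \omega=(1+e^s)^{-k}.
\]
Then $\rho(x)=\dist(p,\lambda(x))^2\ge\delta^2$, so $s$ is bounded below on $Y$.
We give $\Lc^e$ the flat metric $|f_0|^{-2k}$. For an $\Lc^e$-valued
$(m,0)$-form $a$ we write $|a|^2$ for the resulting measure, so that
$\|a\|^2=\int_Y|a|^2\omega$. A holomorphic form of finite norm on $Y$ is
locally square integrable on $X$, and so extends to an element of $\Ac_e$. Our
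problem is thus to solve $g\cdot a=-a_0$ on $Y$, where $a=(a_1,\ldots,a_n)$ is
holomorphic, with a bound on $\|a\|$.

\subsection{A division estimate}

We use the H\"ormander--Demailly theorem \cite[Th\'eor\`eme 4.1]{Dem} in the
following form. Let $\Kc$ be a Hermitian holomorphic vector bundle on a Stein
K\"ahler manifold of dimension $m$, with semipositive Nakano curvature form
$\Theta$. Let $\alpha$ be a smooth $\db$-closed $\Kc$-valued $(m,1)$-form.
Assume that $|\langle u,\alpha\rangle|^2\le W\,\Theta(u)$ pointwise for all
$\Kc$-valued $(m,1)$-forms $u$, with $W$ integrable. Then $\db v=\alpha$ has a
smooth solution with $\int|v|^2\le\int W$.

From now on $\Kc$ is the kernel of $g:\Lc^e\otimes\CC^n\to\Lc^e$ on $Y$. The
following computation is Skoda's \cite{Sk72,Sk78}.

\begin{lemma}\label{dbar}
Let $\varphi$ be a smooth function of $s$ with $\varphi'>m$ and $\varphi''>0$.
Let $F$ and $y$ be smooth $(m,0)$-forms, with values in $\Lc^e$ and $\Kc$
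respectively, such that
\[
\alpha=\db\big(\bar g/|g|^2\big)\wedge F+\db s\wedge y
\]
is $\db$-closed. Then $\db v=\alpha$ has a smooth $\Kc$-valued solution with
\[
\int_Y|v|^2e^{-\varphi}\le\int_Y\Big(\frac{m\,|F|^2}{(\varphi'-m)|g|^2}
+\frac{|y|^2}{\varphi''}\Big)e^{-\varphi},
\]
provided that the right side is finite.
\end{lemma}
\begin{proof}
Take coordinates which are orthonormal at a given point. Put $s_i=\partial_is$
and $\gamma_i=(\partial_ig-s_ig)/|g|$. Then
\[
g\cdot\bar\gamma_i=0,\qquad
\partial_i\db_js=\gamma_i\cdot\bar\gamma_j,\qquad
\db_i\big(\bar g/|g|^2\big)=\bar\gamma_i/|g| .
\]
In particular $\alpha$ has values in $\Kc$. Multiply the metric of $\Kc$ by
$e^{-\varphi}$; we omit this factor in pointwise formulas. For an $(m,1)$-form
with components $u_1,\ldots,u_m\in\Kc$, the formula for the curvature of a
subbundle gives
\[
\Theta(u)=\varphi'\sum_{i,j}(\gamma_i\cdot\bar\gamma_j)\langle u_i,u_j\rangle
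+\varphi''\Big|\sum s_iu_i\Big|^2-\Big|\sum\gamma_i\cdot u_i\Big|^2 .
\]
The matrix $\sum u_i\gamma_i^{\,T}$ has rank at most $m$ and trace
$\sum\gamma_i\cdot u_i$, and the double sum is the square of its
Hilbert--Schmidt norm. That sum is therefore at least
$|\sum\gamma_i\cdot u_i|^2/m$, and
\[
\Theta(u)\ge\frac{\varphi'-m}{m}\Big|\sum\gamma_i\cdot u_i\Big|^2
+\varphi''\Big|\sum s_iu_i\Big|^2 .
\]
On the other hand
$\langle u,\alpha\rangle=\bar F|g|^{-1}\sum\gamma_i\cdot u_i
+\langle\sum s_iu_i,y\rangle$. We conclude by the Cauchy--Schwarz inequality
and the theorem recalled above.
\end{proof}

For $0\le j\le m$ we set
\[
c_j=\prod_{i=1}^j\frac{m+1-i}{k-i},\qquad\text{and}\qquad
P(\rho)=\sum_{j=0}^mc_j\rho^{-j}.
\]
The next estimate belongs to the family of sharpened division theorems studied
by Varolin \cite{Var}, Albesiano \cite{Alb} and Takakura \cite{Tak}. We prove
the version we need by the twisting device of Berndtsson and Charpentier
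\cite{BeCh}, which B\l{}ocki \cite{Blo} used to obtain optimal constants.

\begin{proposition}\label{division}
For $F\in\Ac_e$ there is $a\in\Ac_e^{\,n}$ with $g\cdot a=F$ and
\[
\|a\|^2\le\int_Y\frac{1-\rho}{\rho}\,P(\rho)\,|F|^2\omega .
\]
\end{proposition}
\begin{proof}
Consider the following functions of the real variable $s$:
\[
u=e^{ms}\omega,\qquad I=\int_s^\infty u,\qquad J=\int_s^\infty I,\qquad
Q=I/J,\qquad \varphi=ms-\log J .
\]
The function $-u'/u=k\rho-m$ has positive derivative and tends to $k-m$ at
$+\infty$. Since $I/u=\int_0^\infty u(s+x)u(s)^{-1}dx$, the positive function
$-I'/I=u/I$ has the same two properties. Repeating the argument, so has $Q$.
Hence $\varphi'=m+Q>m$ and $\varphi''=Q'>0$. We also have
\begin{equation}\label{weights}
(Q^2-Q')\,e^{-\varphi}=\omega,\qquad Q\,e^{-\varphi}=\omega\,I/u .
\end{equation}
As $s$ is bounded below on $Y$, the functions $Q$, $u/I$ and
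$\omega e^{\varphi}=Qu/I$ lie between two positive constants on $Y$, and
$Q'<Q^2$ is bounded.

By lemma \ref{dbar} the equation $\db v=\db(\bar g/|g|^2)\wedge F$ has a
$\Kc$-valued solution in $L^2(e^{-\varphi})=L^2(Qe^{-\varphi})$. Let $v$ be the
solution of least norm for the weight $Qe^{-\varphi}$. Then $Qv$ is orthogonal
to the holomorphic forms in $L^2(e^{-\varphi})$. It is thus the solution of
least norm, for the weight $e^{-\varphi}$, of
\[
\db(Qv)=\db\big(\bar g/|g|^2\big)\wedge QF+\db s\wedge Q'v .
\]
A second application of lemma \ref{dbar} gives
\[
\int_YQ^2|v|^2e^{-\varphi}\le
\int_Y\Big(\frac{mQ|F|^2}{|g|^2}+Q'|v|^2\Big)e^{-\varphi}<\infty .
\]
By \eqref{weights}, $\int|v|^2\omega\le\int(mI/u)\,|g|^{-2}|F|^2\omega$. The
form $a=F\bar g/|g|^2-v$ is holomorphic and satisfies $g\cdot a=F$. Its two
terms are pointwise orthogonal, so
\[
\|a\|^2\le\int_Y(1+mI/u)\,|g|^{-2}|F|^2\omega .
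\]
We have $|g|^{-2}=(1-\rho)/\rho$, and it remains to see that $1+mI/u=P$. The
relations $(m-j)c_j=(k-j-1)c_{j+1}$ give
\[
\frac{dP}{ds}=\rho(1-\rho)\frac{dP}{d\rho}=(k\rho-m)(P-1)-m .
\]
So $u(P-1)$ has derivative $-mu$. It tends to $0$ at $+\infty$, and hence
equals $mI$.
\end{proof}

\subsection{The main inequality}

\begin{theorem}\label{main1}
Let $\lambda:X\dashrightarrow\PP^n$ be generically finite, with arbitrary base
locus, and let $k=e/d>m$. For $p\in\PP^n$ write $\delta=\dist(p,S)$ and
$\sigma=\sigma(M_e(p))$.
\begin{itemize}
\item[a)] If $k\ge m+1$, then $\ \delta^{m+1}\le\sigma\le\delta\ $ and
$\ \delta^2-\dfrac m{k-1}\le\sigma^2$.
\item[b)] If $m<k<m+1$, then $\ \delta^{m+1}/\sqrt{md}\le\sigma\le\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
The upper bound follows from lemma \ref{upper} and proposition \ref{rep}. For
the lower bounds assume $\delta>0$, and apply proposition \ref{division} to
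$F=-a_0$. The function $(1-\rho)P(\rho)/\rho$ is decreasing and
$\rho\ge\delta^2$, so
\begin{equation}\label{precise}
\sigma^{-2}\le1+(1-\delta^2)\sum_{j=0}^mc_j\,\delta^{-2j-2}.
\end{equation}
If all the $c_j$ are replaced by $1$, the right side becomes $\delta^{-2m-2}$.
In case a) we have $c_j\le1$. In case b) we have
$1\le c_j\le c_m\le m/(k-m)\le md$. This proves the two bounds with exponent
$m+1$.

In case a) we have moreover $c_j\le\varepsilon^j$, where
$\varepsilon=m/(k-1)$. If $\delta^2>\varepsilon$, summing the geometric series
in \eqref{precise} gives
$\sigma^{-2}\le(1-\varepsilon)/(\delta^2-\varepsilon)$. Hence
$\sigma^2\ge\delta^2-\varepsilon$, and this is trivial if
$\delta^2\le\varepsilon$.
\end{proof}

\begin{remark}
Assume that $k\ge m+1$ and that $M_e(p)$ is known up to an error of operator
norm $\varepsilon$. The test $\sigma\le\varepsilon$ then accepts every point of
$S$, and no point at distance more than $(2\varepsilon)^{1/(m+1)}$. The norm on
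$\Ac_e$ is needed only roughly: replacing it by a Hermitian norm between
$\|\cdot\|$ and $C\|\cdot\|$ changes $\sigma$ by a factor at most $C$.
\end{remark}

\subsection{The case of smooth sheets}

Choose unitary coordinates with $p=(1:0:\cdots:0)$, and let $z$ be the
coordinates of the chart $T_0=1$. A \emph{sheet of radius $r$} is a subset of
$S$ which, after a unitary change of $z$, is the graph of a holomorphic map
$h:\{z'\in\CC^m:|z'|<r\}\to\CC^{n-m}$ with $\|dh\|\le1$. Different sheets may
meet or be tangent.

\begin{theorem}\label{regular}
Let $k\ge m+1$ and $0<r\le1$. If $S\cap\{|z|<r\}$ is covered by finitely many
sheets of radius $r$, then
\[
\sigma(M_e(p))\ge\kappa\,r^{m+3/2}\,\delta(p),
\]
where $\kappa>0$ depends only on $m$.
\end{theorem}
\begin{proof}
We keep the notation of this section. Each connected component of
$\{|g|<r\}\subset Y$ is mapped by $g$ into one sheet. There $g=(g',h(g'))$, and
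$h(z')=h(0)+G(z')z'$ with $G$ holomorphic and $\|G\|\le1$. Since $(0,h(0))\in S$
we have $|h(0)|\ge\delta$. The identity
\[
1=\big(h(g')-G(g')g'\big)\cdot\overline{h(0)}\,/\,|h(0)|^2
\]
thus gives a holomorphic $b$ on $\{|g|<r\}$ with $g\cdot b=1$ and
$|b|\le\sqrt2/\delta$.

Let $\chi(s)\in[0,1]$ be smooth, equal to $1$ for $|g|\le r/2$ and to $0$ for
$|g|\ge3r/4$, with $|\chi'|\le2$. With $F=-a_0$, put
$\tilde a=F\big(\chi b+(1-\chi)\bar g/|g|^2\big)$. Then $g\cdot\tilde a=F$ and
$\|\tilde a\|\le2\|F\|/(r\delta)$. Moreover
\[
\db\tilde a=\db\big(\bar g/|g|^2\big)\wedge(1-\chi)F+\db s\wedge y,\qquad
y=\chi'\,\big(b-\bar g/|g|^2\big)F,
\]
where $b-\bar g/|g|^2$ is the orthogonal projection of $b$ on the kernel of
$g$. We apply lemma \ref{dbar} with
\[
\varphi=(m+\tfrac12)s+(k-m-\tfrac12)\log(1+e^s).
\]
Here $\varphi'-m\ge\frac12$, $\varphi''\ge\frac12\rho(1-\rho)$ and
$e^{-\varphi}=\rho^{-m-1/2}\omega\ge\omega$. We have $\rho\ge r^2/5$ on the
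support of $1-\chi$, and $\rho(1-\rho)\ge r^2/16$ on the support of $\chi'$.
We obtain a $\Kc$-valued $v$ with $\db v=\db\tilde a$ and
$\|v\|^2\le Cr^{-2m-3}\delta^{-2}\|F\|^2$, where $C$ depends only on $m$. The
syzygy $(a_0,\tilde a-v)$ has the required norm.
\end{proof}

\section{Matrix representations with exponent two}\label{sec4}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{main2}
Every non-empty closed algebraic subset $S\subsetneq\PP^n$ has a normalized
matrix representation $N$ such that, for all $p\in\PP^n$,
\[
\tfrac12\,\dist(p,S)^2\le\sigma(N(p))\le\dist(p,S).
\]
\end{theorem}

Theorem \ref{main1} with $k$ large handles the points outside any given
neighbourhood of $S$. What remains is an asymptotic question, which we treat
with valuations. In this section $\nu$ denotes a real valuation, trivial on
$\CC$. The value of a vector or a matrix is the least value of its entries.

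\subsection{Linear systems over a valued domain}

We represent fractions as coordinates of solutions of linear systems, as in
Cohn's theory of fields of fractions \cite{Cohn}, and we keep track of the
conditioning of these systems. Let $A$ be a domain and let $\nu$ be a valuation
of its fraction field, non-negative on $A$. For $b\ge0$, let $R_b$ be the set
of all entries of all solutions $y$ of systems
\[
Ny=v,\qquad \nu(N^{-1})\ge-b,\qquad\nu(y)\ge0,
\]
where $N$ is a square matrix over $A$ with $\det N\neq0$, and $v$ is a vector
over $A$. These sets increase with $b$, and we put
$R_{b+}=\bigcap_{\varepsilon>0}R_{b+\varepsilon}$.

\begin{lemma}\label{systems}
The set $R_b$ is a ring containing $A$. Let $h\in R_b$.
\begin{itemize}
\item[a)] If $0\ne a\in A$ and $\nu(h)\ge\nu(a)$, then $h/a\in R_{b+\nu(a)}$.
\item[b)] If $\nu(h)=0$, then $1/h\in R_b$. Moreover there are square matrices
$N$, $\tilde N$ over $A$ with $\det\tilde N=h\det N\ne0$ and
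$\nu(\tilde N^{-1})\ge-b$.
\end{itemize}
\end{lemma}
\begin{proof}
Taking $N=(1)$ shows that $A\subset R_b$. Let $h=\pi y$ and $h'=\pi'y'$ come
from systems $Ny=v$ and $N'y'=v'$, where $\pi,\pi'$ are coordinate rows. For
$h+h'$, juxtapose the systems and add the equation $z-\pi y-\pi'y'=0$. For
$hh'$, use the system $Ny=v$, $N'z-v'\pi y=0$. Its solution is $(y,hy')$, and
the non-zero blocks of its inverse matrix are $N^{-1}$, $N'^{-1}$ and
$y'\pi N^{-1}$, all of value at least $-b$. For a), add the equation
$az-\pi y=0$.

For b), let $\tilde N=\left(\begin{smallmatrix}N&-v\\ \pi&0\end{smallmatrix}\right)$,
whose determinant is $h\det N$. The preimage of $(\alpha,\beta)$ under
$\tilde N$ is $(N^{-1}\alpha+zy,\,z)$ with $z=(\beta-\pi N^{-1}\alpha)/h$. So
$\nu(\tilde N^{-1})\ge-b$, and the preimage of $(0,1)$ is $(y/h,1/h)$.
\end{proof}

\subsection{Polynomials bounded on a ball}

Let $\nu$ be a valuation of $\CC(x)=\CC(x_1,\ldots,x_n)$, non-negative on
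$\CC[x]$. Let $\Lambda=\CC[t^\gamma:\gamma\in\RR_{\ge0}]$ be the monoid algebra
of $\RR_{\ge0}$, and let $\Omega$ be its fraction field. We extend $\nu$ to
$\Omega(x)$ by the Gauss rule
$\nu(\sum t^\gamma g_\gamma)=\min(\gamma+\nu(g_\gamma))$, and we take
$A=\Lambda[x]$.

Let $K$ be a complete algebraically closed valued extension of $\Omega(x)$, and
let $p\in K^n$ be the image of $x$. For $g\in\Omega[x]$ and $s\ge0$ put
\begin{equation}\label{nus}
\nu_s(g)=\min_\alpha\big(\nu(\partial^\alpha g)+s|\alpha|\big).
\end{equation}
This is the least value of the coefficients of $g(p+t^sz)\in K[z]$. So
$\nu_s(g)\ge0$ means that $g$ is bounded by $1$ on the ball of centre $p$ and
radius $|t^s|$. The following proposition is the heart of the proof. Its last
step is a dilatation, as in N\'eron's smoothening process
\cite[chapter 3]{BLR}.

\begin{proposition}\label{key}
If $g\in\Omega[x]$ and $\nu_s(g)\ge0$, then $g\in R_{s+}$.
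\end{proposition}
\begin{proof}
We use induction on the real number $s$. If $\nu_0(g)\ge0$, the coefficients of
$g$ have non-negative values. Each is a quotient of an element of $\Lambda$ by
an element of $\Lambda$ of value $0$, so $g\in R_0$.

Assume that $s>0$ and that the statement holds for all $s'<s$. Let
$\nu_s(g)\ge0$ and $D=\deg g$. For small $\eta>0$ we have
$\nu_{s-\eta}(t^{D\eta}g)\ge0$. By lemma \ref{systems} a),
$g\in R_{(s-\eta+D\eta)+}$. Hence $g\in R_{s+}$.

It remains to show that if the statement holds for $s$, it holds for $s+\tau$
for all small $\tau>0$. The bound on $\tau$ must not depend on $g$.

\smallskip\noindent\emph{Step 1: splitting the variables.}
For $g\ne0$, let $\bar g$ be the reduction of $t^{-\nu_s(g)}g(p+t^sz)$. It is a
non-zero polynomial over the residue field of $K$. Let $V$ be the span of the
linear parts of those $\bar g$ which vanish at the origin. Suppose that the
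lowest form of some $\bar g$ has degree $\mu\ge1$. Its non-zero derivatives of
order $\mu-1$ are the linear parts of polynomials
$\overline{\partial^\alpha g}$ vanishing at the origin, so they lie in $V$. As
the characteristic is zero, this lowest form lies in $\mathrm{Sym}^\mu V$.

Let $c=\dim V$. After renumbering, write $x=(x',x'')$ and $z=(z',z'')$, where
$z''$ consists of $c$ variables and setting $z'=0$ is injective on $V$. Then
$\bar g(0,z'')\ne0$ for all $g\ne0$. In other words, $\nu_s(g)$ is the least
value of the coefficients of $g(p',p''+t^sz'')$. In particular $\nu_s=\nu$ on
$\Omega[x']$. If $c=0$ then $\nu_{s+\tau}=\nu_s$ and we are done, so we assume
$c\geq1$.

Let $L=\Omega(x')\subset K$. We say that $F\in K[x'']$ is \emph{bounded at}
$y\in K^c$ if the coefficients of $F(y+t^sz'')$ have non-negative values. Any
$F\in L[x'']$ can be written $g/g_0$, with $g\in\Omega[x]$, $g_0\in\Omega[x']$
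and $\nu(g_0)=0$. The statement for $s$ and lemma \ref{systems} b) therefore
give:
\begin{equation}\label{star}
\text{if $F\in L[x'']$ is bounded at $p''$, then $F\in R_{s+}$.}
\end{equation}

\smallskip\noindent\emph{Step 2: an algebraic centre.}
Choose $g_1,\ldots,g_c$ such that the $\bar g_i$ vanish at the origin and their
linear parts form a basis of $V$. By Hensel's lemma, the system
$g_i(p',x'')=0$ has a nonsingular solution $q\in K^c$ with $\nu(p''-q)>s$.
Being an isolated solution, $q$ is algebraic over $L$.

Let $\hat L$ be the closure of $L$ in $K$. Let $L'\subset K$ be a finite Galois
extension of $\hat L$ containing the coordinates of $q$, and let $\OO'$ be its
valuation ring. The Galois group preserves $\nu$. Let $q=q_1,\ldots,q_l$ be the
conjugates of $q$, and write $i\sim j$ if $\nu(q_i-q_j)>s$. We fix any $\tau>0$
such that
\[
s+\tau\le\nu(p''-q),\qquad s+\tau\le\nu(q_i-q_j)\ \text{ whenever }i\sim j .
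\]
Let $B'$ be the ring of all $F\in L'[x'']$ which are bounded at every $q_j$. Let
$\ag'\subset B'$ be the ideal defined by $\nu(F(q_j))\ge\tau$ for all $j$. Let
$B$ and $\ag$ be their intersections with $\hat L[x'']$.

The residue characteristic is zero and the value group of $\hat L$ is $\RR$, so
$L'/\hat L$ is unramified. It thus has a basis $\beta_1=1,\beta_2,\ldots$ in
$\OO'$ whose dual basis for the trace is also in $\OO'$. Since $B'$ and $\ag'$
are Galois stable $\OO'$-modules, we get $B'=\bigoplus\beta_iB$ and
$\ag'=\bigoplus\beta_i\ag$. Consequently
\begin{equation}\label{descent}
B'[t^{-\tau}\ag']\cap\hat L[x'']=B[t^{-\tau}\ag].
\end{equation}

\smallskip\noindent\emph{Step 3: separating the conjugates.}
Put $r_{ij}=\nu(q_i-q_j)$. A general linear form $\ell$ with complex
coefficients satisfies $\nu(\ell(q_i-q_j))=r_{ij}$ for all $i,j$. Attach a
positive integer $\mu(r)$ to each finite value $r$ of the $r_{ij}$, in such a
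way that $\mu(r)\ge l\,\mu(r')$ when $r<r'$. Define
\[
E_j=\prod_{i\not\sim j}
\Big(\frac{\ell(x''-q_i)}{\ell(q_j-q_i)}\Big)^{\mu(r_{ij})}.
\]
We claim that $E_j\in B'$ and that the entries of $E_j\,(x''-q_j)/t^s$ lie in
$\ag'$.

Substitute $x''=q_{j'}+t^sz''$, put $r=r_{jj'}$, and consider the least value
of the coefficients of each fraction and of $(x''-q_j)/t^s$. If $r\ge s$, all
these values are non-negative. If $r<s$, the value is at least $s-r$ for the
fraction with $i=j'$, and at least $0$ for the other fractions with
$r_{ij}\le r$. It is at least $r-s$ for $(x''-q_j)/t^s$ and for the fractions
with $r_{ij}>r$. There are at most $l-2$ of the latter, so their exponents add
up to at most $\mu(r)-1$. This proves boundedness at $q_{j'}$. Finally
$E_j(q_{j'})=0$ if $j'\not\sim j$, whereas if $j'\sim j$ then $E_j(q_{j'})$ has
residue $1$ and $r-s\ge\tau$. The claim follows.

\smallskip\noindent\emph{Step 4: conclusion.}
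Let $\nu_{s+\tau}(g)\ge0$ and $D\ge\max(1,\deg g)$. View $g$ in $L[x'']$. Since
$\nu(p''-q)\ge s+\tau$, it is a polynomial of degree at most $D$ in the entries
of $(x''-q)/t^{s+\tau}$, with coefficients in $\OO'$. By conjugation the same
holds for every $q_j$. By step 3, $E_j^Dg\in B'[t^{-\tau}\ag']$.

The sum $E=\sum_jE_j^D$ is Galois invariant, so it lies in $B$. The residue of
$E(p'')$ is that of $E(q)$, namely the number of $j\sim1$. Thus
$\nu(E(p''))=0$. By \eqref{descent} there is an identity
\[
Eg=\Phi(b_1,b_2,\ldots,\,t^{-\tau}a_1,t^{-\tau}a_2,\ldots),\qquad
b_i\in B,\quad a_i\in\ag,
\]
where $\Phi$ is a polynomial with integer coefficients. Replace the
coefficients of $E$, $b_i$, $a_i$ by sufficiently close elements of $L$. The
conditions on $E$, $b_i$, $a_i$ still hold, and the identity holds up to an
error in $B\cap L[x'']$.

Elements of $B$ are bounded at $p''$, so $B\cap L[x'']\subset R_{s+}$ by
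\eqref{star}. We have $\nu(a_i(p''))\ge\tau$, because $\nu(a_i(q))\ge\tau$ and
$\nu(p''-q)\ge s+\tau$. Lemma \ref{systems} now gives
$t^{-\tau}a_i\in R_{(s+\tau)+}$ and $1/E\in R_{s+}$. Hence
$g\in R_{(s+\tau)+}$.
\end{proof}

\subsection{A matrix for one valuation}

We now remove the auxiliary variable $t$. This is the step which raises the
exponent from $1$ to $2$. A \emph{semivaluation} satisfies the axioms of a
valuation, but may take the value $\infty$ on non-zero elements. When
$\nu(\det N)<\infty$, we write $\nu(N^{-1})$ for $\nu(\adj N)-\nu(\det N)$.

\begin{proposition}\label{oneval}
Let $\nu:\CC[x]\to[0,\infty]$ be a semivaluation, and let $H$ be an irreducible
polynomial such that $\nu(\partial^\alpha H)+|\alpha|\ge\nu(H)$ for all
$\alpha$. Then there is a square matrix $N$ over $\CC[x]$ such that $H$ divides
$\det N$, $\nu(\det N)<\infty$ and $\nu(N^{-1})>-2$.
\end{proposition}
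\begin{proof}
The semivaluation $\nu$ is given by evaluation at a point $p$ of some valued
field containing $t$. The function $\nu_3$ defined by \eqref{nus} is given by
evaluation at $p+t^3z$, with the Gauss valuation in $z$. It is a valuation and
satisfies the same hypothesis, with $\nu_3(H)=\nu(H)$. A matrix $N$ which works
for $\nu_3$ works for $\nu$, because $N(p)-N(p+t^3z)$ has value at least $3$.
So we assume that $\nu$ is a valuation.

If $\nu(H)=0$ take $N=(H)$. Otherwise $H$ lies in the prime ideal
$\pp=\{\nu>0\}$. Let $w=\nu(u)>0$ be the least value of $\nu$ on $\pp$; it is
attained on a generator $u$. Let $\mu\ge1$ be the order of $H$ in the regular
local ring $\CC[x]_\pp$. By the Zariski--Nagata theorem
\cite[theorem 3.14]{Eis}, some derivative of $H$ of order at most $\mu$ is not
in $\pp$. Hence
\[
\mu w\le\nu(H)\le\mu,\qquad\text{and so}\quad w\le1 .
\]

Suppose that $w=1$. If $H$ divides $u$, take $N=(u)$. If not, apply lemma
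\ref{systems} with $A=\CC[x]$. The element $H/u^\mu$ has value $0$. It is a
polynomial over $\CC[x]_\pp$ in fractions $a/u$ with $a\in\pp$, so it lies in
$R_1$. The matrix $\tilde N$ of the lemma has the required properties.

Suppose now that $w<1$, and choose $\varepsilon>0$ with $w+2\varepsilon<1$. By
proposition \ref{key}, $t^{-\nu(H)}H\in R_{1+\varepsilon}$. Lemma \ref{systems}
gives a matrix $\tilde N$ over $\Lambda[x]$ with
$\nu(\tilde N^{-1})\ge-1-\varepsilon$, such that $H$ divides the coefficient of
each $t^\gamma$ in $\det\tilde N$.

Let $\Sigma$ be the finite set of exponents of $t$ occurring in $\tilde N$,
$\adj\tilde N$ and $\det\tilde N$. It generates a free abelian group
$\Gamma\subset\RR$. Approximating a basis of $\Gamma$ by rational multiples of
$w$, we find an integer $l\ge1$ and a homomorphism $a:\Gamma\to\ZZ$ with
\[
a(\gamma)\ge0,\qquad|a(\gamma)w/l-\gamma|<\varepsilon/2
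\qquad(\gamma\in\Sigma).
\]
For a character $\chi:\Gamma\to\CC^*$, the substitution
$t^\gamma\mapsto\chi(\gamma)T^{a(\gamma)}$ turns $\tilde N$ into a matrix
$N'(T)$ over $\CC[x,T]$, whose determinant is divisible by $H$.

Extend $\nu$ to an algebraic closure of $\CC(x)$, and let $\theta$ be a root of
$T^l=u$. Then $\nu(\adj N'(\theta))\ge\nu(\adj\tilde N)-\varepsilon/2$. Write
$\det\tilde N=\sum t^\gamma g_\gamma$. The value of
$\det N'(\theta)=\sum\chi(\gamma)\theta^{a(\gamma)}g_\gamma$ is the least value
of its terms, unless a certain non-zero Laurent polynomial over the residue
field vanishes at $\chi$. We can choose $\chi$ so that this happens for none of
the $l$ roots $\theta$. Then
$\nu(\det N'(\theta))\le\nu(\det\tilde N)+\varepsilon/2$, and so
\[
\nu\big(N'(\theta)^{-1}\big)\ge-1-2\varepsilon\qquad\text{for every }\theta .
\]

Let $N$ be the matrix over $\CC[x]$ obtained by substituting for $T$ the
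companion matrix of $T^l-u$. This companion matrix is diagonalized by the
Vandermonde matrix $W$ of the roots. If $\theta$ is one root, $W$ is the
product of $\mathrm{diag}(1,\theta,\ldots,\theta^{l-1})$ by an invertible
complex matrix. So $\nu(W)\ge0$ and $\nu(W^{-1})\ge-w$, and
\[
\nu(N^{-1})\ge-1-2\varepsilon-w>-2 .
\]
Finally $\det N=\prod_\theta\det N'(\theta)$ is divisible by $H$ in $\CC[x]$.
\end{proof}

\subsection{Proof of theorem \ref{main2}}

The smallest singular value of a block diagonal matrix is the least of those of
its blocks, so we may assume that $S$ is irreducible. If $S$ is a point, take a
row of orthonormal linear forms defining it; then $\sigma=\delta$. Assume from
now on that $m=\dim S\ge1$.

\smallskip\noindent\emph{Step 1: finitely many matrices suffice near $S$.}
Call a square matrix \emph{admissible} if its entries are forms of one degree
and its determinant vanishes on $S$. We claim that there are admissible
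$N_1,\ldots,N_l$ and $\eta>0$ such that
\begin{equation}\label{finite}
\max_i\sigma(N_i(p))\ge\delta(p)^{2-\eta}\qquad
\text{whenever }0<\delta(p)<\eta .
\end{equation}
If not, the sets
\[
U_{N,\eta}=\{p:\ 0<\delta(p)<\eta,\ \ \sigma(N(p))<\delta(p)^{2-\eta}\},
\]
for $N$ admissible and $0<\eta<1$, have the finite intersection property. They
then belong to one ultrafilter $\Uc$, along which $\delta\to0$. We may assume
that $p_0$ is the coordinate of largest modulus for $\Uc$-almost all $p$. Then
$S$ meets the chart $T_0=1$, in which we now work, with coordinates $x$. The
formula
\[
\nu(g)=\lim_{\Uc}\frac{\log|g(p)|}{\log\delta(p)}
\]
defines a semivaluation $\CC[x]\to[0,\infty]$.

Let $S_p$ be the image of $S$ under the projective transformation
$x\mapsto(x-p)/\delta(p)$. It does not meet the open unit ball, because the
Euclidean distance in the chart is at least $\dist$. By compactness of the Chow
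variety, the sets $S_p$ converge along $\Uc$, in the Hausdorff metric, to an
algebraic set $S_\infty$ of dimension $m$ which does not contain the origin.
Choose a linear space $\Pi\subset\PP^n$ of dimension $n-m-1$ through the origin
and disjoint from $S_\infty$. Its part at infinity, which is empty if $m=n-1$,
does not meet $S$. The cone over $S$ with this vertex is an irreducible
hypersurface; let $H\in\CC[x]$ be its equation.

For some $c>0$, the translates $z+\Pi$ with $|z|\le c$ miss $S_\infty$, and
hence miss $S_p$ for almost all $p$. For these $p$, the polynomial $H$ has no
zero in the ball of centre $p$ and radius $c\,\delta(p)$. Factoring $H$ on the
lines through $p$ gives $|H|\le2^{\deg H}|H(p)|$ on this ball. Cauchy's
inequalities then give $\nu(\partial^\alpha H)+|\alpha|\ge\nu(H)$.

Let $N$ be the matrix of proposition \ref{oneval}, homogenized. It is
admissible. Since $\nu(N^{-1})>-2$, there is $\eta>0$ such that
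$\sigma(N(p))\ge\delta(p)^{2-\eta}$ for almost all $p$. This contradicts
$U_{N,\eta}\in\Uc$ and proves \eqref{finite}.

\smallskip\noindent\emph{Step 2: linearization.}
A high twist of the cokernel sheaf of $N_i$ is $0$-regular, so it is presented
by a matrix $N_i'$ of linear forms. We scale $N_i'$ so that it is normalized.
Near any point, both $N_i$ and $N_i'$ are obtained from a minimal presentation
by adding an identity block and zero columns, and by invertible row and column
operations. As $\PP^n$ is compact, $\sigma(N_i(p))$ and $\sigma(N_i'(p))$ are
each bounded by a constant multiple of the other.

\smallskip\noindent\emph{Step 3: assembling the matrices.}
For normalized matrices $N$ and $N'$, put
\[
N*N'=\tfrac1{\sqrt2}\,\big(N\otimes\mathrm{Id}\ \ \ \mathrm{Id}\otimes N'\big).
\]
The product of this matrix by its adjoint is
$\frac12(NN^*\otimes\mathrm{Id}+\mathrm{Id}\otimes N'N'^*)$. So $N*N'$ is
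normalized, and at every point
\begin{equation}\label{product}
\sigma(N*N')^2=\tfrac12\big(\sigma(N)^2+\sigma(N')^2\big).
\end{equation}
Let $N_0$ be a $*$-product of $N_1',\ldots,N_l'$. It is not surjective on $S$.
By \eqref{finite}, $\sigma(N_0(p))$ is at least a constant times
$\delta(p)^{2-\eta}$ near $S$. Hence there is $\delta_0\in(0,1)$ such that
$\sigma(N_0(p))\ge\delta(p)^2$ for $\delta(p)\le\delta_0$.

Now apply theorem \ref{main1} to a resolution of singularities
$\lambda:X\to S$, with $\Lc=\lambda^*\OO(1)$, $d=1$, and $e$ so large that
$m/(e-1)\le\delta_0^2/2$. For $\delta(p)\ge\delta_0$ we get
$\sigma(M_e(p))^2\ge\delta(p)^2/2\ge\delta(p)^4/2$.

By \eqref{product}, the matrix $N=N_0*M_e$ is not surjective on $S$ and
satisfies $\sigma(N(p))^2\ge\delta(p)^4/4$ everywhere. It is thus a normalized
matrix representation of $S$, and lemma \ref{upper} gives the upper bound.
\qed

\section{Optimality of the exponents}\label{sec5}

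\subsection{A family of hypersurfaces without base points}

For $m\ge1$ and $d\ge2$, let $S\subset\PP^{m+1}$ be the image of
\[
\lambda=\big(X_0^d:X_1^d:\cdots:X_m^d:X_0(X_1^{d-1}+\cdots+X_m^{d-1})\big).
\]
We approach $S$ along the points $p_\tau=(1:0:\cdots:0:\tau)$, with $\tau\to0$.

\begin{proposition}\label{sharp}
The distance $\delta(p_\tau)$ has exact order $|\tau|^{d/(d-1)}$. Moreover:
\begin{itemize}
\item[a)] every matrix representation $N$ of $S$ satisfies
$\sigma(N(p_\tau))=O(|\tau|^2)$;
\item[b)] the matrix $M$ of moving hyperplanes of any degree, written in any
bases, satisfies $\sigma(M(p_\tau))=O(|\tau|^{m+1})$.
\end{itemize}
Letting $d$ grow, we see that in no dimension $m\geq1$ can the exponents of
theorems \ref{main1} and \ref{main2} be lowered, even with constants depending
on $S$.
\end{proposition}
\begin{proof}
Put $x_i=X_i/X_0$ and $u=\sum x_i^{d-1}$. If $|u-\tau|\le|\tau|/2$, then
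$|x_i|^{d}\ge(|\tau|/2m)^{d/(d-1)}$ for some $i$. This bounds $\delta(p_\tau)$
from below. The parameter $x=(\tau^{1/(d-1)},0,\ldots,0)$ bounds it from above.

By the Smith normal form over the ring of convergent series in $\tau$, the
function $\sigma(N(p_\tau))$ has exact order $|\tau|^j$ for an integer $j$.
Lemma \ref{upper}, applied to a multiple of $N$, gives $j\ge d/(d-1)$. So
$j\ge2$, which is a).

For b) we work in $\CC[x]/(x_1^d,\ldots,x_m^d)$. In this ring $u^{m+1}=0$ and
$u^m=m!\,(x_1\cdots x_m)^{d-1}$. Let $\ell$ be the coefficient of
$(x_1\cdots x_m)^{d-1}$, and put
\[
\xi_\tau(a)=\ell\Big(a(1,x)\sum_{j=0}^m\tau^ju^{m-j}\Big).
\]
The functional $\xi_0$ is non-zero, since it takes the value $m!$ on the powers
of $X_0$. A syzygy $(a_i)$ satisfies $a_0=-ua_{m+1}$ in our ring. Therefore
\[
\xi_\tau(a_0+\tau a_{m+1})=\tau^{m+1}\,\ell\big(a_{m+1}(1,x)\big),
\]
so $\xi_\tau\circ M(p_\tau)=O(|\tau|^{m+1})$.
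\end{proof}

In this example $\lambda$ is birational, so $S$ has degree $d^m$. The line
through the points $p_\tau$ meets $S$ only at $p_0$. The implicit equation thus
restricts to a multiple of $\tau^{d^m}$, which has the order of
$\delta^{\,d^m-d^{m-1}}$, as announced in the introduction.

\subsection{The example of a conic}

Take $\lambda=(X_0^2:\sqrt2X_0X_1:X_1^2)$ and $p=(0:1:0)$, so that
$\delta^2=\frac12$. Let the degree $\nu=2k-2$ be even. Up to a scalar, the
monomials $X_0^iX_1^{\nu-i}$ are orthogonal with squared norms
$\binom\nu i^{-1}$. Give the forms of degree $\nu+2$ the analogous norm. The
map $(a_0,a_1,a_2)\mapsto\sum a_if_i$ then has an isometric adjoint: by
$SU(2)$-equivariance it is enough to check this on $X_0^{\nu+2}$. It follows
that $M_e(p)M_e(p)^*$ is diagonal, with entries
$1-2\binom\nu i/\binom{\nu+2}{i+1}$. The least entry occurs for $i=\nu/2$, and
\[
\delta^2-\sigma^2=\frac1{4k-2}.
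\]
The rate $1/k$ in theorem \ref{main1} a) is therefore optimal.

The same conic shows that the norm must depend on the parameterization. Replace
$X_1$ by $\varepsilon X_1$, which does not change $S$. The syzygies are now
generated by
\[
(\sqrt2\,\varepsilon X_1,\,-X_0,\,0)\qquad\text{and}\qquad
(0,\,\varepsilon X_1,\,-\sqrt2X_0).
\]
As $\varepsilon\to0$, the space of syzygies of degree $\nu$ tends to a space of
triples divisible by $X_0$. For any fixed Hermitian norm on the forms of degree
$\nu$, for instance the one in which the monomials are orthonormal, $\sigma$
thus tends to $0$ at every point of $\PP^2$. With the norm \eqref{gauss} it
does not depend on $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{Alb} R.~Albesiano, From division to extension, arXiv:2503.01061.

\bibitem{BeCh} B.~Berndtsson, Ph.~Charpentier, A Sobolev mapping property of
the Bergman kernel, Math. Z. 235 (2000) 1--10.

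\bibitem{Blo} Z.~B\l{}ocki, Suita conjecture and the Ohsawa--Takegoshi
extension theorem, Invent. Math. 193 (2013) 149--158.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, N\'eron Models,
Springer-Verlag, 1990.

\bibitem{Bus} L.~Bus\'e, Implicit matrix representations of rational B\'ezier
curves and surfaces, Computer-Aided Design 46 (2014) 14--24.

\bibitem{BC} L.~Bus\'e, M.~Chardin, Implicitizing rational hypersurfaces using
approximation complexes, J. Symbolic Comput. 40 (2005) 1150--1168.

\bibitem{BCJ} L.~Bus\'e, M.~Chardin, J.-P.~Jouanolou, Torsion of the symmetric
algebra and implicitization, Proc. Amer. Math. Soc. 137 (2009) 1855--1865.

\bibitem{BJ} L.~Bus\'e, J.-P.~Jouanolou, On the closed image of a rational map
and the implicitization problem, J. Algebra 265 (2003) 312--357.

\bibitem{Cohn} P.~M.~Cohn, Free Rings and Their Relations, second edition,
Academic Press, 1985.

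\bibitem{Dem} J.-P.~Demailly, Estimations $L^2$ pour l'op\'erateur $\db$ d'un
fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982) 457--511.

\bibitem{Eis} D.~Eisenbud, Commutative Algebra with a View Toward Algebraic
Geometry, Springer-Verlag, 1995.

\bibitem{GT} E.~Graf, A.~Townsend, Numerical instability of algebraic
rootfinding methods, arXiv:2408.02805.

\bibitem{JKS} S.~Ji, J.~Koll\'ar, B.~Shiffman, A global \L{}ojasiewicz
inequality for algebraic varieties, Trans. Amer. Math. Soc. 329 (1992)
813--818.

\bibitem{Laz} R.~Lazarsfeld, Positivity in Algebraic Geometry I, II,
Springer-Verlag, 2004.

\bibitem{NT} V.~Noferini, A.~Townsend, Numerical instability of resultant
methods for multidimensional rootfinding, SIAM J. Numer. Anal. 54 (2016)
719--743.

\bibitem{SC} T.~Sederberg, F.~Chen, Implicitization using moving curves and
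surfaces, Proceedings of SIGGRAPH (1995) 301--308.

\bibitem{Sk72} H.~Skoda, Application des techniques $L^2$ \`a la th\'eorie des
id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids, Ann. Sci. \'Ecole
Norm. Sup. 5 (1972) 545--579.

\bibitem{Sk78} H.~Skoda, Morphismes surjectifs de fibr\'es vectoriels
semi-positifs, Ann. Sci. \'Ecole Norm. Sup. 11 (1978) 577--611.

\bibitem{Tak} M.~Takakura, On the sharp $L^2$-estimates of Skoda division
theorem, arXiv:2505.05938.

\bibitem{Var} D.~Varolin, Division theorems and twisted complexes, Math. Z. 259
(2008) 1--20.

\end{thebibliography}
\end{document}
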